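\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\cal{\mathcal}
\def\eps{\varepsilon}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand\ind[1]{\mathbf{1}_{\left\{#1\right\}}}
\newcommand{\wC}{\widetilde{C}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oB}{\overline{B}}

\title{The Storage Capacity of Large Unreliable Stochastic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic Networks with Failures; Network Coding; Mean-Field Limits; Maximal Flows; Contact Process; Durability}

\begin{document}

\begin{abstract}
A network of $N$ servers is considered, in which each server loses its content at rate $\mu$ and sends packets at rate $\lambda$ to random destinations. When the packets are copies of files, Aghajani, Robert and Sun have shown that the files disappear on a time scale independent of $N$. We determine what the best algorithm can do in this network when arbitrary coding is allowed.

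For every memory size, finite or infinite, the network has a sharp capacity. If the number of files per server is below it, a decentralized algorithm keeps all files for a time exponential in $N$. Above it, every algorithm loses a positive fraction of them in bounded time. The capacity is positive if and only if $\rho=\lambda/\mu>1$, and it is given by a variational formula for a single queue. With unlimited memory it is equivalent to $3\rho/8$ for large $\rho$. With one packet per server it equals $1-(1+\log\rho)/\rho$ and is achieved by addition modulo $2$. In this last case the optimal exponential growth rate of the durability is obtained explicitly at every load.
\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}
This paper is about the amount of data that a large set of unreliable servers can preserve, and for how long. There are $N$ servers. Each of them breaks down at rate $\mu$ and is then replaced by an empty one. To compensate for these losses, each server sends packets of the size of one file at rate $\lambda$, to destinations chosen uniformly at random. Initially there are $F_N\sim\beta N$ files, and $\beta$ is called the \emph{load}. The \emph{durability} $T^N(\delta)$ is the first time at which more than a fraction $\delta$ of the files is lost. This is the network of Aghajani, Robert and Sun~\cite{ARS}, who pose the design problem of making both the load and the durability as large as possible. We write $\rho=\lambda/\mu$.

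\subsection{Models with Duplication}
Feuillet and Robert~\cite{FR} and Sun et al.~\cite{SFR} assume that the total bandwidth $\lambda N$ can be given to any file. With at most $d$ copies per file and a small load, the durability is then of order $N^{d-1}$. In~\cite{ARS} a server can only copy the files it holds. A mean-field limit is proved there for $d=2$ and, for every $d$, the fraction of surviving files is bounded by an exponentially decreasing function of time which does not depend on $N$.

A better duplication policy cannot change this time scale. By Proposition~\ref{dup-prop} below, the durability is of order $1$ for all of them, even with no limit on the number of copies. One may ask whether this is an intrinsic limitation of a network with local bandwidth and random destinations. We show that it is not.

\subsection{Models with Coding}
A packet can be any function of the content of its sender. By Ahlswede et al.~\cite{ACLY}, the amount of information that can be carried is governed by the minimal cut of a space-time graph. Random linear combinations achieve this bound, see Ho et al.~\cite{Ho}, and Haeupler et al.~\cite{HKM} for finite memories. Dimakis et al.~\cite{Dimakis} computed the cut for storage systems with a worst-case sequence of failures and repairs. Random failures are considered by Elishco and Barg~\cite{EB}, with all nodes taking part in each repair, and by Luby~\cite{Luby}, with a repairer which chooses the data it reads.

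The works closest to ours concern repair from a few random peers. Nguyen et al.~\cite{Nguyen} showed that random linear coding gives one piece of data a lifetime exponential in the number of peers. Abdrashitov and M\'edard~\cite{AM} studied the durability of decentralized schemes of this kind. In physics, Nahum et al.~\cite{Nahum} argued that the minimal cut of a related random space-time graph stays on a plateau, proportional to $N$, for an exponentially long time. To our knowledge, neither the height of the plateau nor its duration was known for the present network. Two difficulties arise. The graph is sparse, so that the best cut depends on its local structure. Moreover, the cut has to be controlled over exponentially long periods, where mean-field limits give no information.

\subsection{The Capacity of the Network}
Suppose that a server can store $M\in\{1,2,\ldots,\infty\}$ packets; the setting of~\cite{ARS} is $M=\infty$. Our main result, Theorem~\ref{Cap-Theo}, identifies a constant $c_M(\rho)$ with the following properties.
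\begin{enumerate}
\item If $\beta<c_M(\rho)$, an algorithm which needs no knowledge of the state of the network keeps \emph{all} files during a time $e^{\eta N}$, for some $\eta>0$.
\item If $(1-\delta)\beta>c_M(\rho)$, then $T^N(\delta)$ is bounded by a constant with high probability, for every algorithm, linear or not, centralized or not.
\end{enumerate}
This capacity is given by
\begin{equation}\label{cap}
c_M(\rho)=\inf_{T>0}\;\inf_{a}\;\sup_{b}\;J_{M,T}(a,b),
\end{equation}
where $a$ and $b$ are functions from $[0,T]$ to $[0,1]$, and $J_{M,T}$, defined by Relation~\eqref{defJ}, is a functional of one queue with catastrophes. It is positive exactly when $\rho>1$, and
\[
c_1(\rho)=1-\frac{1+\log\rho}{\rho}\quad(\rho>1),\qquad \lim_{\rho\to\infty}\frac{c_\infty(\rho)}{\rho}=\frac38 .
\]

\subsection{Growth Rate of the Durability}
For $M=1$ the trade-off between load and durability is solved completely in Theorem~\ref{Exp-Theo}. For $0<\beta<c_1(\rho)$, the best possible durability is $\exp(N{\cal E}(\beta)+o(N))$, where
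\begin{equation}\label{Phi}
\begin{split}
{\cal E}(\beta)&=\sup_{q\ge1}\left(\Phi(q)-\beta\log q\right),\\
\Phi(q)&=\log\rho-\frac{q+\rho-1}{\rho}\log\left(1+\frac{\rho-1}{q}\right).
\end{split}
\end{equation}
It is attained over a finite field whose size does not depend on $N$. Over $\F_2$ the algorithm consists in adding each received packet to the stored one, and this already achieves the capacity.

For $M\ge2$ we obtain the exact capacity but not the exact growth rate, and our algorithm uses packets of $O(N)$ bits. The cost of reading a file from the coded data is not considered.

\subsection*{Outline of the Paper}
Section~\ref{Mod-sec} defines the algorithms and reduces the problem to maximal flows. Section~\ref{Proc-sec} introduces the queue of Relation~\eqref{cap} and a forward-backward McKean--Vlasov system. The mean-field limit of the flow on a finite time interval, Theorem~\ref{MF-Theo}, is proved in Section~\ref{MF-sec}. Section~\ref{Cap-sec} shows that minimal cuts are localized in time and deduces the capacity theorem. Section~\ref{One-sec} solves the case $M=1$ by means of two differential inequalities.

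\section{The Stochastic Model}\label{Mod-sec}
The unit of time is chosen so that $\mu=1$ and $\lambda=\rho$. The \emph{failures} of server $i$ form a Poisson process on $\R$ with rate $1$. For $1\le i,j\le N$, the \emph{arrows} from $i$ to $j$ form a Poisson process on $\R$ with rate $\rho/N$. These processes are independent, and their points are called \emph{events}. An arrow from a server to itself has no effect. Excluding this destination, as in~\cite{ARS}, only multiplies $\rho$ by $N/(N-1)$. Negative times are used only in the analysis.

\subsection*{Algorithms}
A file, like a packet, is a symbol of a finite alphabet with at least two letters, which may depend on $N$. The content of a server is a word of $M$ symbols. An \emph{algorithm} is any procedure of the following form.
\begin{itemize}
\item At time $0$ each server holds $K$ symbols, arbitrary functions of the files, and the rest of its memory is blank. Here $K\le M$ is any finite constant independent of $N$.
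\item At an arrow from $i$ to $j$, a packet is computed from the content of $i$. The new content of $j$ is a function of its old content and of this packet.
\item At a failure, the content of the server is erased.
\end{itemize}
These functions may depend on the \emph{history}, which consists of all events since time $0$ and of an independent random seed. A file is \emph{alive} at time $t$ if, given the history, its value is a function of the contents of the servers at time $t$. The number $L^N(t)$ of files alive is non-increasing, and
\[
T^N(\delta)=\inf\{t\ge0: L^N(t)<(1-\delta)F_N\},\qquad 0\le\delta<1.
\]
We assume throughout that $F_N/N\to\beta>0$.

For $M<\infty$, \emph{random linear coding} over a finite field $\F$ is the following algorithm, with $K=M$. The initial symbols are linear combinations of the files. A packet is a linear combination of the symbols of the sender. The receiver stores $M$ linear combinations of the $M+1$ symbols at its disposal. All coefficients are independent and uniform on $\F$.

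\subsection*{Paths and Flows}
A \emph{path} on $[s,t]$ is a right-continuous function from $[s,t]$ to $\{1,\ldots,N\}$ which jumps only along arrows and is never on a server when it fails. These are the infection paths of the contact process on the complete graph. A family of paths is \emph{admissible} if no arrow is used twice and no server carries more than $M$ paths at a time.

Let $G_i^+(t)$ be the number of arrows into $i$ between its last failure before $t$ and $t$. Let $G_i^-(t)$ be the number of arrows out of $i$ between $t$ and its next failure. For $s<t$, the $2N$ variables $G_i^+(s)$, $G_i^-(t)$ are independent of each other and of the events in $[s,t]$. They are geometric with mean $\rho$:
\[
\P(G\ge k)=\pi^k,\qquad \pi=\rho/(1+\rho).
\]
The maximal size of an admissible family is called the \emph{flow}. It is denoted by
\begin{itemize}
\item $C^N_M[s,t]$ if there is no other constraint;
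\item $C^N_{M,K}(t)$ if the interval is $[0,t]$ and at most $K$ paths start from each server;
\item $\wC^N_M[s,t]$ if at most $G_i^+(s)$ paths start and at most $G_i^-(t)$ paths end at~$i$.
\end{itemize}
These are maximal flows in an acyclic directed graph. Its edges are the arrows, with capacity $1$, and the time segments between successive events of a server, with capacity $M$. The two segments adjacent to a failure are not connected. The servers at time $s$ are merged into a source, or linked to it by edges with the prescribed capacities, and similarly for the sink at time $t$. The flow is the minimal capacity of a set of edges separating the source from the sink.

The next lemma is the standard argument of~\cite{ACLY,Ho,HKM}.
\begin{lemma}\label{code-lem}
For every algorithm, $L^N(t)\le C^N_{M,K}(t)$. For random linear coding,
\[
\P\left(T^N(0)\le t\right)\le \P\left(C^N_M[0,t]<F_N\right)+F_N(1+2\rho Nt)/|\F|.
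\]
\end{lemma}
\begin{proof}
Given the history, the contents at time $t$ are functions of the $C^N_{M,K}(t)$ symbols carried by the edges of a minimal cut. They determine $L^N(t)$ symbols which can be chosen freely, whence the first inequality.

Now condition on the events, and suppose that there are $n$ arrows and an admissible family of $F_N$ paths. The coefficients can be chosen in $\{0,1\}$ so that the $k$th file travels along the $k$th path. Some $F_N\times F_N$ minor of the matrix mapping the files to the final contents is therefore a non-zero polynomial in the coefficients. Its degree is at most $F_N(1+2n)$, and the Schwartz--Zippel lemma applies.
\end{proof}

\subsection*{The Limits of Duplication}
In a \emph{duplication algorithm}, every symbol which is not blank is a copy of a file, the choice of the file depending only on the history.
\begin{prop}\label{dup-prop}
There is a constant $\kappa=\kappa(\rho,K)$ such that, for every duplication algorithm, every $N$ and every integer $t>K$,
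\[
\E\left(L^N(t)\right)/N\le \kappa/\log(t/K).
\]
\end{prop}
\begin{proof}
Let $\ell(t)$ be the left-hand side, so that $\ell(0)\le K$. A server fails within one unit of time, before sending anything, with probability $p=(1-e^{-1-\rho})/(1+\rho)$. A file present on $k$ servers is thus lost within one unit of time with probability at least $p^k$. Server $i$ holds at most $K+G_i^+(t)$ distinct files, so Jensen's inequality gives
\[
\ell(t)-\ell(t+1)\ge \ell(t)\,p^{(K+\rho)/\ell(t)}\ge e^{-\kappa/\ell(t)},\qquad \kappa=1+(K+\rho)\log(1/p).
\]
Since $\ell$ is non-increasing, summation yields $K\ge te^{-\kappa/\ell(t)}$.
\end{proof}

\section{An Asymptotic Process}\label{Proc-sec}
\subsection*{Supplies and Demands}
Consider a finite directed graph with integer or infinite capacities and a finite maximal flow $C$. Then $C$ is the minimum of
\[
H(\sigma)=\sum_{(x,y)}\mathrm{cap}(x,y)\,\sigma(x)(1-\sigma(y))
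\]
over the $\{0,1\}$-valued functions $\sigma$ on the vertices which equal $1$ at the source and $0$ at the sink. The function $H$ is submodular: $H(\sigma\wedge\sigma')+H(\sigma\vee\sigma')\le H(\sigma)+H(\sigma')$.

A \emph{demand} at $x$ is a unit edge from $x$ to the sink, and a \emph{supply} at $x$ is a unit edge from the source to $x$. We denote by $A(x)\in\{0,1\}$ the increase of the flow when a demand is added at $x$, and by $B(x)$ the increase for a supply. In our graphs $x$ may be any space-time point, since subdividing a segment does not change the flow.

\begin{lemma}\label{cut-lem}\
\begin{enumerate}
\item[(a)] A new unit edge from $x$ to $y$ increases the flow by $A(x)B(y)$. The flow with several new unit edges is the minimum of the flows obtained by replacing each of them either by a demand at its tail or by a supply at its head.
\item[(b)] A new demand can only decrease the function $A$ and increase the function $B$. A new supply has the opposite effect.
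\item[(c)] The second difference of the flow with respect to demands at $x$ and $y$ is $-\ind{x\sim y}$, where $\sim$ is a symmetric and transitive relation.
\end{enumerate}
\end{lemma}
\begin{proof}
A demand at $x$ adds $\sigma(x)$ to $H(\sigma)$, a supply at $y$ adds $1-\sigma(y)$, and an edge from $x$ to $y$ adds the minimum of these two terms. Hence $A(x)=1$ if and only if all minimizers of $H$ equal $1$ at $x$, and $B(y)=1$ if and only if they all vanish at $y$. This gives~(a).

If $\sigma$ minimizes $H$ and $\sigma'$ is a minimizer after the addition of a demand, then by submodularity $\sigma\vee\sigma'$ is a minimizer before and $\sigma\wedge\sigma'$ a minimizer after. This gives~(b) for demands, and supplies are symmetric.

By~(b) the second difference is $0$ or $-1$. It is $-1$ exactly when $A(x)=A(y)=1$ and some $\sigma$ with $H(\sigma)=C+1$ vanishes at $x$ and $y$. Let $\sigma$ and $\sigma'$ be such functions for $(x,y)$ and $(y,w)$. As $\sigma\vee\sigma'$ vanishes at $y$, its cost is at least $C+1$. So $\sigma\wedge\sigma'$, which vanishes at $x$ and $w$, has cost $C+1$, and $x\sim w$.
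\end{proof}

\subsection*{A Heuristic Description}
Remove one server from a large network. An arrow into this server is useful if its tail $x$ has $A(x)=1$, and it then acts as a supply. An arrow out of it is useful if its head $y$ has $B(y)=1$, and it then acts as a demand. If $a(t)$ and $b(t)$ are the fractions of servers with these two properties at time $t$, the server should see Poisson processes of supplies and demands with rates $\rho a(t)$ and $\rho b(t)$. This motivates the following definitions.

\subsection*{The Isolated Server}
Fix $T>0$ and measurable functions $a,b:[0,T]\to[0,1]$. Take one server on $[0,T]$ with failures at rate $1$, supplies at rate $\rho a(t)$ and demands at rate $\rho b(t)$. It is linked to the source at time $0$ and to the sink at time $T$ with independent geometric capacities $G^+$ and $G^-$ of mean $\rho$. Let $\Psi(a,b)$ be its expected flow.

Let $(Q^+(t))$ be the queue which starts from $G^+\wedge M$ and has the transitions
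\[
k\mapsto\begin{cases}(k+1)\wedge M&\text{at a supply, with rate }\rho a(t),\\ (k-1)^+&\text{at a demand, with rate }\rho b(t),\\ 0&\text{at a failure, with rate }1.\end{cases}
\]
Let $(Q^-(t))$ be the queue which runs backward in time from $Q^-(T)=G^-\wedge M$, with the roles of supplies and demands exchanged. For fixed $t$, the variables $Q^+(t)$ and $Q^-(t)$ are independent. Define
\[
\Lambda_1(a,b)(t)=\P\left(Q^+(t)>Q^-(t)\right),\qquad \Lambda_2(a,b)(t)=\P\left(Q^+(t)<Q^-(t)\right).
\]
By the obvious coupling, these quantities are Lipschitz in $t$ and in $(a,b)\in L^1\times L^1$, with constants depending only on $\rho$.

The queue $Q^+$ realizes a maximal flow. Indeed, by induction on the events, it maximizes both the number of demands served so far and the sum of this number and the current content. Therefore
\begin{equation}\label{defJ}
\begin{split}
J_{M,T}(a,b)&\stackrel{\text{def.}}{=}\Psi(a,b)-\rho\int_0^Ta(t)b(t)\diff t\\
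&=\rho\int_0^Tb(t)\left[\P\left(Q^+(t)>0\right)-a(t)\right]\diff t+\E\left(Q^+(T)\wedge G^-\right).
\end{split}
\end{equation}
We write $J$ when $M$ and $T$ are fixed, and set
\[
\gamma_M(T)=\inf_a\sup_bJ_{M,T}(a,b),\qquad c_M(\rho)=\inf_{T>0}\gamma_M(T).
\]

\begin{prop}\label{conc-prop}
The functional $J$ is Lipschitz on $L^1\times L^1$ and concave in $b$. For all $a$ and $b$,
\begin{equation}\label{tangent}
\gamma_M(T)\le J(a,b)+\rho\,\|a-\Lambda_1(a,b)\|_1.
\end{equation}
\end{prop}
\begin{proof}
A supply or a demand changes the flow by at most $1$, so $J$ is Lipschitz. The first two derivatives of the mean of a Poisson functional with respect to the intensity are the integrals of its mean first and second differences, see Chapter~19 of Last and Penrose~\cite{LP}. By Lemma~\ref{cut-lem}(c), the second derivative of $\Psi(a,\cdot)$ in a direction $\varphi$ is
\[
-\rho^2\,\E\iint\ind{t\sim t'}\varphi(t)\varphi(t')\diff t\diff t'\le 0,
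\]
since the double integral is a sum of squares indexed by the classes of $\sim$. This is the argument used for matroids by Dughmi et al.~\cite{DRY}.

The flow is the sum of the number of departures of $Q^+$ before $t$, the number of departures of $Q^-$ after $t$, and $Q^+(t)\wedge Q^-(t)$. Consequently $A(t)=\ind{Q^+(t)>Q^-(t)}$ and $B(t)=\ind{Q^+(t)<Q^-(t)}$. The gradient of $J(a,\cdot)$ at $b$ is thus $\rho(\Lambda_1(a,b)-a)$. By concavity, the right-hand side of~\eqref{tangent} is at least $\sup_{b'}J(a,b')$.
\end{proof}

\section{Mean-Field Limit}\label{MF-sec}
\begin{theorem}[Mean-Field Limit of the Flow]\label{MF-Theo}
For $1\le M\le\infty$ and $T>0$, the sequence $\wC^N_M[0,T]/N$ converges in $L^1$ to $\gamma_M(T)$. The forward-backward McKean--Vlasov system
\begin{equation}\label{FB}
a(t)=\P\left(Q^+(t)>Q^-(t)\right),\quad b(t)=\P\left(Q^+(t)<Q^-(t)\right),\quad 0\le t\le T,
\end{equation}
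has solutions, and $\gamma_M(T)$ is the minimum of $J$ over them.
\end{theorem}
The upper bound is proved by an adaptive interpolation, a method due to Barbier and Macris~\cite{BM}. The lower bound follows the scheme of Aizenman, Sims and Starr~\cite{ASS}, with a small random perturbation in the spirit of Coja-Oghlan et al.~\cite{CKPZ}. Proposition~\ref{conc-prop} is what makes the two bounds agree.

In this section all networks live on $[0,T]$ and have i.i.d.\ geometric capacities of mean $\rho$ at both ends. We use the notation
\[
\oA(t)=\frac1N\sum_{i=1}^NA(i,t),\qquad \oB(t)=\frac1N\sum_{i=1}^NB(i,t).
\]

\subsection{Truncation and Concentration}
For a finite $m\le M$,
\begin{equation}\label{trunc}
\begin{split}
0\le \E\left(\wC^N_M[0,T]-\wC^N_m[0,T]\right)/N&\le\rho(1+T)\pi^m,\\
0\le J_{M,T}(a,b)-J_{m,T}(a,b)&\le\rho(1+T)\pi^m.
\end{split}
\end{equation}
To see this, reduce the initial capacities to $G_i^+(0)\wedge m$ and delete each arrow into a server $i$ at a time $t$ when $G_i^+(t-)\ge m$. No server can then carry more than $m$ paths. The mean capacity removed per server is $\E(G-m)^++\rho T\pi^m=\rho(1+T)\pi^m$. The same argument applies to the isolated server, since $a\le1$.

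Until the proof of Theorem~\ref{MF-Theo}, $M$ is assumed finite. Adding an event or changing a boundary capacity then changes the flow by at most $M$. McDiarmid's inequality, applied conditionally on the Poisson number of events, gives
\begin{equation}\label{conc}
\mathrm{var}\left(\wC^N_M[0,T]\right)=O(N),\qquad \P\left(\left|\wC^N_M[0,T]-\E\wC^N_M[0,T]\right|\ge\eps N\right)\le e^{-\eta_0N}
\end{equation}
for large $N$, with $\eta_0=\eta_0(\eps,\rho,M,T)>0$. This remains true when supplies and demands are added at bounded rates.

\subsection{The Upper Bound}
\begin{prop}\label{up-prop}
$\limsup_N\E(\wC^N_M[0,T])/N\le\gamma_M(T)$.
\end{prop}
\begin{proof}
Split $[0,T]$ into $n$ intervals $I_k$ of length $h\le1$. For $s\in[0,1]$ and $u,v\in\R_+^n$, consider the network with arrows at rate $s\rho/N$ in which every server has supplies at rate $u_k$ and demands at rate $v_k$ on $I_k$. Let $C$ be its flow and $f(s,u,v)=\E(C)/N$. Let $A_k$ and $B_k$ be the averages of $\oA$ and $\oB$ over $I_k$. The estimates below are uniform for $u,v\in[0,\rho+2]^n$. The constant in $O(h)$ depends only on $\rho$ and $T$, and $o(1)$ refers to $N\to\infty$ with $n$ fixed.

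The functions $A(i,\cdot)$ and $B(i,\cdot)$ are constant on $I_k$ unless a Poisson point involves server $i$ during $I_k$, which has probability $O(h)$. By Lemma~\ref{cut-lem}(a),
\begin{gather*}
\partial_{u_k}f=h\E(B_k),\qquad \partial_{v_k}f=h\E(A_k),\\
\partial_sf=\rho\int_0^T\E\left(\oA(t)\oB(t)\right)\diff t=\rho h\sum_k\E(A_kB_k)+O(h).
\end{gather*}

We show that $A_k$ is concentrated for most values of $v_k$. Let $e_k$ be the $k$th unit vector and $\zeta=N^{-1/4}$. Increase $v$ continuously to $v+\zeta e_k$ by adding demands. The flow is then a counting process with intensity $NhA_k$, and $A_k$ is non-increasing by Lemma~\ref{cut-lem}(b). Hence
\[
A_k(v)\ge X\stackrel{\text{def.}}{=}\frac{C(v+\zeta e_k)-C(v)-{\cal M}}{Nh\zeta}\ge A_k(v+\zeta e_k),
\]
where the martingale term ${\cal M}$ has variance at most $Nh\zeta$. By~\eqref{conc}, $\mathrm{var}(X)=o(1)$, so that
\[
\E|A_k-\E A_k|=2\E(\E A_k-A_k)^+\le2\left[\E A_k(v)-\E A_k(v+\zeta e_k)\right]+o(1).
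\]
The average of the bracket over $v_k$ in an interval of length $h$ is at most $\zeta/h=o(1)$.

Let $g(s,u,v)$ be the average of $f(s,u,v+w)$ over $w\in[0,h]^n$. In $\partial_sg$ we may thus replace $\E(A_kB_k)$ by $\E(A_k)\E(B_k)$. By Lemma~\ref{cut-lem}(b), the first factor is non-increasing and the second is non-decreasing in every coordinate of $w$. Harris' inequality for the uniform distribution on the cube gives
\begin{equation}\label{HJ}
\partial_sg\le\frac\rho h\langle\nabla_ug,\nabla_vg\rangle+O(h)+o(1).
\end{equation}

Fix $a\in[0,1]^n$, identified with a step function. Let $(v(\tau))$, $0\le\tau\le1$, solve
\[
\dot v=\frac\rho h\nabla_ug(1-\tau,\rho\tau a,v),\qquad v(0)=0.
\]
The right-hand side is continuous with values in $[0,\rho]^n$, so a solution exists and $b=v(1)/\rho$ belongs to $[0,1]^n$. By~\eqref{HJ},
\[
\frac{\diff}{\diff\tau}g(1-\tau,\rho\tau a,v(\tau))\ge h\langle a,\dot v\rangle-O(h)-o(1).
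\]
We have $f(1,0,0)\le g(1,0,0)$ and $g(0,\rho a,\rho b)\le\Psi(a,b)+hT$. Integration gives
\[
\E\left(\wC^N_M[0,T]\right)/N=f(1,0,0)\le\sup_{b'}J(a,b')+O(h)+o(1).
\]
Let $N\to\infty$ and then refine the partition. The result follows, as step functions are dense in $L^1$ and $J$ is Lipschitz.
\end{proof}

\subsection{The Lower Bound}
Fix $\eps\in(0,1)$. Let ${\cal G}_N$ be the network with $N$ servers to which supplies and demands are added at rate $\eps$ on each server. Its mean flow $\phi_N$ differs from $\E(\wC^N_M[0,T])$ by at most $2\eps TN$. Let ${\cal G}$ be defined like ${\cal G}_N$, but with arrows at rate $\rho/(N+1)$. In this subsection $A$, $B$, $\oA$ and $\oB$ refer to ${\cal G}$.

\begin{lemma}\label{add-lem}
Fix $p$ and disjoint subsets $S,S'$ of $\{1,\ldots,p\}$. Let $x_1,\ldots,x_p$ be i.i.d.\ uniform points of $\{1,\ldots,N\}\times[0,T]$, independent of ${\cal G}$. With probability $1-o(1)$, adding demands at $x_k$, $k\in S$, and supplies at $x_k$, $k\in S'$, increases the flow of ${\cal G}$ by
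\[
\sum_{k\in S}A(x_k)+\sum_{k\in S'}B(x_k).
\]
\end{lemma}
\begin{proof}
Add the points one by one. It suffices to show that each addition changes $A(x)$ or $B(x)$, at another independent uniform point $x$, with probability $o(1)$. By Lemma~\ref{cut-lem}(b) each of these changes has a fixed sign, so its probability is a difference of two expectations. It is at most the total variation distance between the laws of the network before and after the addition. This is at most the distance between the laws of $Y$ and $Y+1$, for a Poisson variable $Y$ of mean $\eps TN$, which tends to $0$.
\end{proof}

\begin{prop}\label{cav-prop}
As $N\to\infty$, with constants in $O(\eps)$ depending only on $\rho$ and $T$,
\begin{gather}
\phi_{N+1}-\phi_N=\E J(\oA,\oB)+O(\eps)+o(1),\label{cav1}\\
\E\left\|\oA-\Lambda_1(\oA,\oB)\right\|_2^2+\E\left\|\oB-\Lambda_2(\oA,\oB)\right\|_2^2=O(\eps)+o(1).\label{cav2}
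\end{gather}
\end{prop}
\begin{proof}
Put $\rho_N=\rho N/(N+1)$. Both ${\cal G}_N$ and ${\cal G}_{N+1}$ are built from ${\cal G}$ with a Poisson number, of bounded mean, of new arrows. The increments of the flow are uniformly integrable, so events of probability $o(1)$ can be neglected.

The network ${\cal G}_N$ is obtained by adding arrows with uniform ends at total rate $\rho_N$. Apply Lemma~\ref{add-lem} to each of the replacements of Lemma~\ref{cut-lem}(a). With probability $1-o(1)$, the flow increases by the sum of $A(x)B(y)$ over the new arrows $(x,y)$. The mean increase is $\rho\,\E\int\oA\,\oB+o(1)$.

The network ${\cal G}_{N+1}$ is obtained by adding a server, with incoming and outgoing arrows at rate $\rho_N$ whose other ends are uniform. Apply the same two lemmas. With probability $1-o(1)$, the increase of the flow is the value of the following minimization. For each incoming arrow with tail $x$, either pay $A(x)$ or put a supply on the new server. For each outgoing arrow with head $y$, either pay $B(y)$ or put a demand on the new server. Then add the flow of the new server alone.

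A supply or a demand increases this last flow by $0$ or $1$, so it is optimal to put one exactly when the payment would be $1$. Given ${\cal G}$, the increase is thus the flow of an isolated server with supply rate $\rho_N\oA(t)+\eps$ and demand rate $\rho_N\oB(t)+\eps$. Its mean is $\E\Psi(\oA,\oB)+O(\eps)+o(1)$, and~\eqref{cav1} follows.

Mark with a prime the quantities of ${\cal G}_{N+1}$. Repeating this computation with one more demand or supply at a uniform point of ${\cal G}$ shows that
\begin{equation}\label{stab}
\E\|\oA'-\oA\|_1+\E\|\oB'-\oB\|_1=o(1).
\end{equation}
With one more demand on the new server, it shows that
\begin{equation}\label{new}
\E\int_0^T\left|\E\left(A'(N{+}1,t)\mid{\cal G}\right)-\Lambda_1(\oA,\oB)(t)\right|\diff t=O(\eps)+o(1).
\end{equation}
The map $\Delta(a,b)=a-\Lambda_1(a,b)$ is bounded by $1$ and Lipschitz from $L^1\times L^1$ to $L^1$. The servers of ${\cal G}_{N+1}$ are exchangeable, hence
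\[
\E\int_0^T\left(\oA'(t)-A'(N{+}1,t)\right)\Delta(\oA',\oB')(t)\diff t=0.
\]
By~\eqref{stab} we can replace $(\oA',\oB')$ by $(\oA,\oB)$ with an error $o(1)$. Conditioning on ${\cal G}$ and using~\eqref{new}, we get the bound on the first term of~\eqref{cav2}. The second term is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MF-Theo}]
Let $M$ be finite. Relations~\eqref{tangent}, \eqref{cav1} and~\eqref{cav2} give
\[
\phi_{N+1}-\phi_N\ge\gamma_M(T)-O(\sqrt\eps)-o(1).
\]
Sum over $N$ and let $\eps\to0$. With Proposition~\ref{up-prop} and~\eqref{conc}, this proves the convergence.

By Proposition~\ref{up-prop} and~\eqref{cav1}, $\E J(\oA,\oB)\le\gamma_M(T)+O(\eps)$ for infinitely many $N$. For such large $N$, the three non-negative quantities
\[
J(a,b)+\rho\|a-\Lambda_1(a,b)\|_1-\gamma_M(T),\quad\|a-\Lambda_1(a,b)\|_1,\quad\|b-\Lambda_2(a,b)\|_1
\]
have mean $O(\sqrt\eps)$ at $(a,b)=(\oA,\oB)$. They therefore tend to $0$ along some deterministic sequence $(a_n,b_n)$. The functions $\Lambda_k(a_n,b_n)$ are uniformly Lipschitz in $t$, so a subsequence of $(a_n,b_n)$ converges in $L^1$. Its limit solves~\eqref{FB} and has $J=\gamma_M(T)$. By~\eqref{tangent}, every solution has $J\ge\gamma_M(T)$.

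For $M=\infty$ the convergence follows from~\eqref{trunc}. The maps $J$, $\Lambda_1$ and $\Lambda_2$ for memory $m$ converge uniformly as $m\to\infty$, so the same compactness argument applies to the minimizing solutions for finite $m$.
\end{proof}

\section{The Capacity of the Network}\label{Cap-sec}
\begin{theorem}[Capacity Theorem]\label{Cap-Theo}
Let $1\le M\le\infty$ and $\rho>0$.
\begin{enumerate}
\item[(a)] If $\beta<c_M(\rho)$, there are a finite $m\le M$ and $\eta>0$ such that random linear coding with memory $m$, over a field with at least $e^{3\eta N}$ elements, satisfies
\[
\P\left(T^N(0)\le e^{\eta N}\right)\le e^{-\eta N}\quad\text{for all large }N.
\]
\item[(b)] If $(1-\delta)\beta>c_M(\rho)$, then for every $K$ there is a constant $t_0$ such that
\[
\lim_{N\to\infty}\P\left(T^N(\delta)\le t_0\right)=1,
\]
uniformly over all algorithms and all alphabets.
\end{enumerate}
\end{theorem}

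\subsection{Localization of Minimal Cuts}
The flow over a long period is at most the flow over any window inside it. The next proposition shows that the worst window of a fixed length accounts for almost all the loss, even over an exponentially long period.

\begin{prop}\label{loc-prop}
There is $L_0=L_0(\rho)$ with the following property. Let $L\ge L_0$ be an even integer, $M\le L^{1/10}$ and $N\ge N_0(\rho,L)$. For every $k\ge2$, with probability at least $1-ke^{-N}$,
\[
C^N_M[0,kL]\ge\min_{0\le j\le k-2}C^N_M[jL,(j+2)L]-2L^{-1/10}N.
\]
\end{prop}

The proof compares two contact processes from which some edges have been removed. At most three edges start at an event: the arrow and the segments following its two ends. A \emph{marking} selects at most $MN$ events and, for each of them, a non-empty set of these edges, which are declared blocked. Given a marking, a set of servers evolves as follows. A server leaves the set when it fails. The head of an unblocked arrow joins the set if the tail is in it. After that, a server leaves the set if its next segment is blocked.

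On a block of time $[jL,(j+1)L]$, let $U(t)$ be the evolution of an arbitrary initial set and $W(t)$ that of the set of all servers. Then $U(t)\subset W(t)$, and we put $D(t)=W(t)\setminus U(t)$. Let $\alpha=L^{-1/5}$. The block is \emph{good} if, for every initial set and every marking, $|U(t)|\wedge|D(t)|<\alpha N$ at some time $t$ of the block.

\begin{lemma}\label{good-lem}
Under the assumptions of Proposition~\ref{loc-prop}, a block is good with probability at least $1-e^{-N}$.
\end{lemma}
\begin{proof}
The first $n=NL/2$ events after time $jL$ all fall in the block with probability at least $1-e^{-NL/8}$. Their types and locations are i.i.d. Describe a marking of these events by their ranks and by one of at most $7$ choices for each. The number of pairs formed by an initial set and a marking is at most
\[
2^N\sum_{l\le MN}\binom nl7^l\le2^N(10L)^{MN}.
\]

Fix such a pair. Then $(U,D)$ is adapted to the sequence of events. Write $u=|U|$, $d=|D|$ and $X=\log(u/d)$, and stop when $u\wedge d<\alpha N$. An event changes $u$ and $d$ by at most $2$, so the increments of $X$ are bounded by $5/(\alpha N)$ for large $N$. At an unmarked event, the transitions of $(u,d)$ and their probabilities, multiplied by $1+\rho$, are
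\[
\begin{array}{c|c|c|c|c}
(-1,0)&(0,-1)&(1,-1)&(1,0)&(0,1)\\\hline
\dfrac uN\rule{0mm}{6mm}&\dfrac dN&\dfrac{\rho ud}{N^2}&\dfrac{\rho u(N-u-d)}{N^2}&\dfrac{\rho d(N-u-d)}{N^2}
\end{array}
\]
To first order, only the third one contributes to the mean increment of $X$, which is
\[
\pi\,\frac{u+d}{N^2}+O\left((\alpha N)^{-2}\right)\ge\frac{\pi\alpha}{N}.
\]
If the process is not stopped during the $n$ steps, then $X$ increases by at most $2\log(1/\alpha)$. Its martingale part is then at most
\[
2\log(1/\alpha)-\pi\alpha(L/2-M)+5M/\alpha\le-\pi\alpha L/4
\]
for large $L$. The martingale has increments bounded by $10/(\alpha N)$. By Azuma's inequality, this has probability at most
\[
\exp\left(-\pi^2\alpha^4LN/1600\right)=\exp\left(-\pi^2L^{1/5}N/1600\right).
\]
Since $M\log(10L)=o(L^{1/5})$, a union bound concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{loc-prop}]
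Assume that the $k$ blocks are good. Let $\Gamma$ be a minimal cut for $[0,kL]$. Its capacity is at most $MN$, so it has at most $MN$ edges and defines a marking of each block. Let $U(t)$ be the set of servers reached at time $t$ by the paths from time $0$ which avoid $\Gamma$. This set is empty before time $kL$. Let $t_2\in[jL,(j+1)L)$ be the first time at which $|U(t)|<\alpha N$.

If $j=0$, every path on $[0,2L]$ meets $\Gamma$ or is in $U(t_2)$ at time $t_2$. If $j\ge1$, then $|U|\ge\alpha N$ on the good block $[(j-1)L,jL]$, so $|D(t_1)|<\alpha N$ at some time $t_1$ of this block. A path on $[(j-1)L,(j+1)L]$ which avoids $\Gamma$ is in $W(t_1)$ at time $t_1$. Either it is in $D(t_1)$, or it is in $U(t_1)$ and hence in $U(t_2)$ at time $t_2$.

In both cases some window of length $2L$ has a flow of at most $C^N_M[0,kL]+2\alpha MN$, and $\alpha M\le L^{-1/10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cap-Theo}]
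(a) Take $\eps>0$ with $\beta+4\eps<c_M(\rho)$, and put $m=M\wedge\lfloor L^{1/10}\rfloor$. Since $\gamma_M(2L)\ge c_M(\rho)$, Relation~\eqref{trunc} allows us to fix an even $L\ge L_0$ such that
\[
\gamma_m(2L)-2L^{-1/10}>\beta+3\eps.
\]
We have $C^N_m\ge\wC^N_m$ on every window. By Theorem~\ref{MF-Theo} and~\eqref{conc}, a given window of length $2L$ has a flow below $(\gamma_m(2L)-2\eps)N$ with probability at most $e^{-\eta_0N}$. Proposition~\ref{loc-prop} gives, for large $N$ and all $k\ge2$,
\[
\P\left(C^N_m[0,kL]<F_N\right)\le k\left(e^{-N}+e^{-\eta_0N}\right).
\]
Take $\eta=(\eta_0\wedge1)/3$ and $k=\lceil e^{\eta N}\rceil$, and apply Lemma~\ref{code-lem}.

(b) Let $t=T+2s$ and consider an admissible family realizing $C^N_{M,K}(t)$. Look first at the paths which jump both before $s$ and after $s+T$. The last arrow used before $s$ is counted in some $G_i^+(s)$, and the first one used after $s+T$ in some $G_i^-(s+T)$. There are thus at most $\wC^N_M[s,s+T]$ such paths. The others stay on one server during $[0,s]$, or jump before $s$ and stay on one server during $[s+T,t]$. Hence
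\begin{multline*}
C^N_{M,K}(t)\le\wC^N_M[s,s+T]+K\sum_{i=1}^N\ind{i\text{ does not fail in }[0,s]}\\+\sum_{i=1}^NG_i^+(s+T)\ind{i\text{ does not fail in }[s+T,t]}.
\end{multline*}
Divided by $N$, the right-hand side converges in probability to $\gamma_M(T)+(K+\rho)e^{-s}$. For every $\eps>0$ and all large fixed $t$, we obtain
\begin{equation}\label{converse}
\lim_{N\to\infty}\P\left(C^N_{M,K}(t)\le(c_M(\rho)+\eps)N\right)=1.
\end{equation}
Lemma~\ref{code-lem} completes the proof.
\end{proof}

\subsection{Small and Large Bandwidth}
By~\eqref{trunc}, $c_M(\rho)$ is non-decreasing in $M$. Theorem~\ref{Exp-Theo} below therefore shows that it is positive for all $M$ when $\rho>1$.

\begin{prop}\label{val-prop}
If $\rho\le1$, then $c_M(\rho)=0$. For all $\rho$ one has $c_\infty(\rho)\le3\rho/8$, and $c_\infty(\rho)/\rho\to3/8$ as $\rho\to\infty$.
\end{prop}
\begin{proof}
Let $\rho\le1$ and let $a$ solve $\dot a=\rho a(1-a)-a$ with $a(0)=\pi$. Then $\P(Q^+(t)>0)\le a(t)$ for every $b$, since equality holds for $b=0$. By~\eqref{defJ}, $0\le\gamma_M(T)\le\rho a(T)$, which tends to $0$.

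\emph{Upper bound.} Give color $1$ to an interval between two successive failures of a server if its midpoint is negative, and color $0$ otherwise. The probability $p(t)$ of color $1$ at time $t$ is $e^{-2t}/2$ for $t\ge0$, and $p(-t)=1-p(t)$. A path on $[-T,T]$ starts with color $0$, ends with color $1$, or uses an arrow from color $1$ to color $0$. By the Cauchy--Schwarz inequality for the two boundary terms,
\[
\E\left(\wC^N_\infty[-T,T]\right)/N\le2\sqrt{\E(G^2)p(T)}+\rho\int_\R p(t)(1-p(t))\diff t.
\]
The integral is $3/8$, and the first term vanishes as $T\to\infty$.

\emph{Lower bound.} Fix $0<h<\eps<1/2$, $\rho\ge4/h^3$, $K\ge\rho/\eps$ and a multiple $t$ of $h$. Split $[0,t]$ into steps of length $h$. The following two properties hold with probability tending to $1$.
\begin{itemize}
\item Every subinterval of $[0,t]$, of length $l$, contains at most $(l+h)N$ failures, and at least $(e^{-l}-h)N$ servers do not fail in it.
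\item In every step and for all sets $S,S'$ of servers, there are at least $\rho h(|S||S'|/N-hN)$ arrows from $S$ to $S'$.
\end{itemize}
The first is the law of large numbers. For the second, the Poisson tail bound $e^{-\rho h^3N/2}\le e^{-2N}$ is summed over $4^N$ pairs.

Let $\Gamma$ be a minimal cut for $C^N_{\infty,K}(t)$. We may assume that its capacity is less than $\rho N$. It then consists of arrows and of fewer than $\eps N$ source edges. Let $U(\tau)$ be the set of servers reached from the source at time $\tau$ without using $\Gamma$, and $y(\tau)=|U(\tau)|/N$. Then $y(0)>1-\eps$ and $y(t)=0$. A server leaves $U$ only when it fails, so a passage of $y$ from $[1-u,1]$ to $[0,u]$ lasts at least $-\log(2u+h)$.

Take an interval on which $y$ stays in $(\eps,1-\eps)$ while crossing this range downward. Shorten it to length $1/\eps$ if it is longer. The resulting interval $I$ satisfies
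\[
\int_Iy(1-y)\diff\tau\ge\kappa(\eps,h)\stackrel{\text{def.}}{=}-\int_\eps^{1/2}(1-2u)\log(2u+h)\diff u.
\]
If it was not shortened, this follows from $y(1-y)=\int_0^{1/2}(1-2u)\ind{u<y<1-u}\diff u$. Otherwise the left-hand side is at least $1-\eps$, whereas $\kappa(\eps,h)\le\kappa(0,0)=3/8$.

For a step meeting $I$, let $S$ be the set of servers which are in $U$ during the whole step and $S'$ the set of those which are never in it during the step. All arrows from $S$ to $S'$ in the step belong to $\Gamma$. Over these steps, the total number of entrances into and exits from $U$ is at most $N$ plus twice the number of failures, that is $O(N/\eps)$. Therefore
\[
C^N_{\infty,K}(t)\ge\rho N\left(\kappa(\eps,h)-O(h/\eps)\right),
\]
with an absolute implied constant. By~\eqref{converse}, $c_\infty(\rho)/\rho\ge\kappa(\eps,h)-O(h/\eps)$. Let successively $\rho\to\infty$, $h\to0$ and $\eps\to0$.
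\end{proof}

\section{The Case of One Packet per Server}\label{One-sec}
In this section $M=K=1$ and $\rho>1$. The \emph{addition algorithm} over a finite field $\F$ starts with independent uniform linear combinations of the files. At an arrow from $i$ to $j\ne i$, the content $v_j$ of server $j$ becomes $v_j+\xi v_i$, where $\xi$ is uniform on $\F\setminus\{0\}$. Over $\F_2$ this is $v_j+v_i$. Longer files are treated symbol by symbol, with the same coefficients.

For $q>1$ and $R\ge0$ put $p_q(R)=\log^+\left(qR/(q-1+R)\right)$. The function $\Phi$ of Relation~\eqref{Phi} satisfies $\Phi(q)=\int_0^1p_q(\rho y)\diff y$. Since $p_q$ is non-decreasing with values in $[0,\log q]$,
\begin{equation}\label{riem}
N\Phi(q)-\log q\le\sum_{k=0}^{N-1}p_q(\rho k/N)\le\sum_{k=1}^Np_q(\rho k/N)\le N\Phi(q)+\log q.
\end{equation}
The function $\varphi(\theta)=\Phi(e^\theta)$ vanishes at $0$ and
\[
\varphi'(\log q)=\frac1\rho\int_1^\rho\frac{R-1}{q-1+R}\diff R=\frac1\rho\left(\rho-1-q\log\left(1+\frac{\rho-1}{q}\right)\right).
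\]
This derivative decreases strictly from $\varphi'(0)=1-(1+\log\rho)/\rho$ to $0$. For $0<\beta<\varphi'(0)$, the supremum defining ${\cal E}(\beta)$ is thus positive, and it is attained at the unique $q_\beta>1$ such that $\varphi'(\log q_\beta)=\beta$.

\begin{theorem}[Optimal Durability]\label{Exp-Theo}
One has $c_1(\rho)=1-(1+\log\rho)/\rho$. Let $0<\beta<c_1(\rho)$.
\begin{enumerate}
\item[(a)] For every $\eps>0$, uniformly over all algorithms and all alphabets,
\[
\lim_{N\to\infty}\P\left(T^N(0)>e^{N({\cal E}(\beta)+\eps)}\right)=0.
\]
\item[(b)] For the addition algorithm over a field with at least $q_\beta$ elements,
\[
\frac1N\log T^N(0)\longrightarrow{\cal E}(\beta)\quad\text{in probability}.
\]
Over any finite field, including $\F_2$, there is $\eta>0$ with $\P(T^N(0)>e^{\eta N})\to1$.
\end{enumerate}
\end{theorem}

\subsection{A Dominating Birth and Death Process}
Let $P_t$ be the $N\times N$ matrix which maps the initial contents to the contents at time $t$ under the addition algorithm. For $q=|\F|$, the mean of $q^{-\mathrm{rank}P_t}$ is the probability that a uniform vector is mapped to $0$. As in Gallager's bound~\cite{Gallager}, reaching the capacity requires real values of $q$ close to $1$. A Markovian bound turns out to hold for all of them.

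\begin{prop}\label{rank-prop}
For every real $q\in(1,|\F|]$ and $t\ge0$,
\[
\E\left(q^{-\mathrm{rank}P_t}\right)\le q\left(1+\frac{q\rho Nt}{q-1}\right)e^{-N\Phi(q)}.
\]
\end{prop}
\begin{proof}
Let $r(S)$ be the rank of the rows of $P_t$ with indices in $S$. By symmetry, $Z_t(m)=\E(q^{-r(S)})$ depends only on $m=|S|$. A failure of $j\in S$ replaces $r(S)$ by $r(S_0)$, where $S_0=S\setminus\{j\}$. An arrow from $i$ to $j$ matters only if $j\in S$ and $i\notin S$. In this case, averaging over $\xi$, the new rank $r'$ satisfies
\begin{equation}\label{four}
\E_\xi\left(q^{-r'}\right)\le\frac{q^{-r(S_0)}-q^{-r(S)}-q^{-r(S_0\cup\{i\})}+q\cdot q^{-r(S\cup\{i\})}}{q-1}.
\end{equation}
To check this, divide by $q^{-r(S_0)}$ and consider rows $i$ and $j$ modulo the span of the rows of $S_0$. If both vanish, both sides equal $1$. If exactly one vanishes, or if they are linearly independent, both sides equal $1/q$. If they are non-zero and proportional, the right-hand side is $2/q$ and the left-hand side is $1/q+(1-1/q)/(|\F|-1)\le2/q$.

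It follows that $\partial_tZ_t\le\Omega Z_t$, where $\Omega$ is the generator of the birth and death process on $\{0,\ldots,N\}$ with birth and death rates
\[
b_m=\frac{q\rho m(N-m)}{(q-1)N},\qquad d_m=m+\frac{\rho m(N-m)}{(q-1)N}.
\]
Let $m_*=\lfloor N(1-1/\rho)\rfloor$. For $1\le m\le m_*$ one has $\log(b_m/d_m)=p_q(\rho(1-m/N))$. Define
\[
w_m=\prod_{k=1}^m\frac{d_k}{b_k}\quad(0\le m\le m_*),\qquad V(m)=\sum_{k=m\wedge m_*}^{m_*}w_k\quad(0\le m\le N).
\]
Since $w_m\ge q^{-m}$, we have $V(m)\ge q^{-m}=Z_0(m)$. Moreover $\Omega V$ vanishes except at $m_*$, where it equals $b_{m_*}w_{m_*}$. The semigroup $e^{t\Omega}$ preserves positivity, so
\[
Z_t(N)\le e^{t\Omega}V(N)\le(1+tb_{m_*})w_{m_*}.
\]
Finally $b_{m_*}\le q\rho N/(q-1)$ and, by~\eqref{riem}, $w_{m_*}\le qe^{-N\Phi(q)}$.
\end{proof}

\subsection{A Matching Bound for the Flow}
\begin{prop}\label{flow-prop}
For every $q>1$ and $T>0$,
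\[
\E\left(q^{-C^N_1[0,T]}\right)\ge\frac1q\exp\left(-N\Phi(q)-N\sqrt{2(\log q)/T}\right).
\]
\end{prop}
\begin{proof}
Now let $r_t(S)$ be the maximal size of an admissible family of paths on $[0,t]$ ending in $S$, and $Z_t(m)=\E(q^{-r_t(S)})$ for $|S|=m$. Put $z=1-1/q$.

Fix $j\in S$ and $S_0=S\setminus\{j\}$. For $i\notin S_0$ let $A_i=r_t(S_0\cup\{i\})-r_t(S_0)\in\{0,1\}$. A failure of $j$ replaces $r_t(S)$ by $r_t(S_0)$. An arrow from $i\notin S$ to $j$ replaces it by $r_t(S_0)+A_i\vee A_j$, since a path ending at $j$ was at $i$ or at $j$ just before. Events which are not of these two types, for some $j\in S$, do not change $r_t(S)$.

Under the probability $\widehat\P$ with density $q^{-r_t(S_0)}/Z_t(m-1)$, the $N-m+1$ variables $A_i$ are exchangeable. If $x$ is their mean, then $Z_t(m)=(1-zx)Z_t(m-1)$. The variance of their sum is non-negative, which gives, for $m<N$,
\[
\widehat\E(A_i\vee A_j)-x\le x(1-x)\,\frac{N-m+1}{N-m}.
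\]
With $R_m=\rho(N-m+1)/N$, we deduce for $1\le m\le N$ that
\[
\partial_tZ_t(m)\ge m\,Z_t(m-1)\,zx\left(1-R_m(1-x)\right).
\]
Put $u_m(t)=-\log Z_t(m)$ and $y_m=u_m-u_{m-1}=-\log(1-zx)\ge0$. The inequality becomes $\dot u_m\le m\,h_m(y_m)$, where
\[
h_m(y)=(e^y-1)\left(R_m-1-\frac{R_m}{z}(1-e^{-y})\right).
\]
On $\R_+$ one has $h_m''(y)=(R_m-1)e^y-(R_m/z)(e^y+e^{-y})\le-1$. Also $h_m(0)=0$, and the largest zero of $h_m$ is $p_q(R_m)$. Hence $h_m(y)\le-(y-p_q(R_m))^2/2$ for $y\ge p_q(R_m)$.

Let $\overline y_m$ be the average of $y_m$ over $[0,T]$. As $u_m(0)=m\log q$ and $u_m(T)\ge0$, Jensen's inequality gives $h_m(\overline y_m)\ge-(\log q)/T$. Therefore
\[
\overline y_m\le p_q(R_m)+\sqrt{2(\log q)/T}.
\]
The function $u_N=y_1+\cdots+y_N$ is non-increasing in time, so $u_N(T)\le\sum_m\overline y_m$. One concludes with~\eqref{riem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Exp-Theo}]
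We prove (a) and (b) for $0<\beta<\varphi'(0)$, and then identify $c_1(\rho)$.

The cut argument of Lemma~\ref{code-lem} shows that $\mathrm{rank}P_t\le C^N_1[0,t]$ over every finite field. Let $X_N=C_1^N[0,N]/N$. Propositions~\ref{rank-prop} and~\ref{flow-prop} give
\[
\lim_{N\to\infty}\frac1N\log\E\left(e^{-\theta NX_N}\right)=-\varphi(\theta),\qquad\theta>0.
\]
Since $\varphi$ is differentiable, Chernoff's bound shows that $X_N$ converges to $\varphi'(\theta)$ under the probability with density proportional to $e^{-\theta NX_N}$. For $\theta>\log q_\beta$ one has $\varphi'(\theta)<\beta$, and so
\[
\liminf_{N\to\infty}\frac1N\log\P\left(C^N_1[0,N]<F_N\right)\ge\theta\varphi'(\theta)-\varphi(\theta).
\]
The right-hand side tends to $-{\cal E}(\beta)$ as $\theta\downarrow\log q_\beta$. The flows of the windows $[kN,(k+1)N]$ are i.i.d. With probability tending to $1$, one of the windows ending before $e^{N({\cal E}(\beta)+\eps)}$ therefore has a flow less than $F_N$. Lemma~\ref{code-lem} gives~(a).

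For the addition algorithm, given $P_t$, a fixed non-zero vector of file values is mapped to $0$ at time $t$ with probability $|\F|^{-\mathrm{rank}P_t}$. For $1<q\le|\F|$,
\[
\P\left(T^N(0)\le t\right)\le\E\left(1\wedge|\F|^{F_N-\mathrm{rank}P_t}\right)\le q^{F_N}\E\left(q^{-\mathrm{rank}P_t}\right).
\]
By Proposition~\ref{rank-prop}, this tends to $0$ for $t=\exp(N(\Phi(q)-\beta\log q-\eps))$. Take $q=q_\beta\wedge|\F|$. Then $\Phi(q)-\beta\log q$ is positive, and it equals ${\cal E}(\beta)$ if $|\F|\ge q_\beta$. With~(a), this proves~(b).

Part~(b) and Theorem~\ref{Cap-Theo}(b) give $c_1(\rho)\ge\varphi'(0)$. If the inequality were strict, Theorem~\ref{Cap-Theo}(a) would give a durability $e^{\eta N}$ at some load above $\varphi'(0)$, hence at all smaller loads with the same $\eta$. This contradicts~(a), because ${\cal E}(\beta)\to0$ as $\beta\uparrow\varphi'(0)$.
\end{proof}

\noindent{\bf Remarks}
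\begin{enumerate}
\item Theorem~\ref{Exp-Theo} also gives the optimal growth rate of $T^N(\delta)$, which is ${\cal E}((1-\delta)\beta)$ when $(1-\delta)\beta<c_1(\rho)$. The proof of~(a) is unchanged, and for~(b) one encodes only $\lceil(1-\delta)F_N\rceil$ files.
\item As $\beta\downarrow0$, ${\cal E}(\beta)$ tends to $\log\rho-1+1/\rho$. This is the growth rate of the extinction time of the contact process on the complete graph, see Andersson and Djehiche~\cite{AD}. No file survives this extinction, whatever the value of $M$. The exponential order in Theorem~\ref{Cap-Theo}(a) is therefore optimal.
\end{enumerate}

\end{document}
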